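\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{examp}[subsection]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Frobenius Structures on GKZ and Horn Hypergeometric Systems}
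\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the arithmetic $\cD$-module defined by the GKZ hypergeometric equations themselves has a Frobenius structure if and only if its parameter $\gamma\in\Z_p^n$ is rational. No condition is imposed on the prime, on the semigroup, or on resonance. We find the exact Frobenius period, classify these modules up to isomorphism, and compute the trace of Frobenius on the Euler--Koszul complex. For every $\gamma\in\Z_p^n$, Liouville or not, the classical connection is an overconvergent isocrystal on the nondegenerate locus, also when its rank jumps. The existence of Frobenius structures extends to all holonomic binomial Horn systems with rational parameters.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The GKZ hypergeometric system}
Let $A=(w_{ij})$ be an integer $n\times N$ matrix whose columns $w_1,\dots,w_N$ generate $\Z^n$. Let $\delta$ be the real cone spanned by the columns, and $\Delta$ the convex hull of the columns and the origin. Put $\N=\Z_{\ge0}$. For a face $\tau$ of $\delta$, we write $\N\tau$, $\Z\tau$, $\Q\tau$, $\Z_p\tau$ for the spans of those columns which lie in $\tau$.

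Fix a prime $p$ and a finite extension $K$ of $\Q_p$, with residue field $\kappa$, containing an element $\pi$ with $\pi^{p-1}=-p$. Let $D$ be the Weyl algebra over $K$ in $x_1,\dots,x_N$. Put
\[y_j=\partial_j/\pi,\qquad R=K[y_1,\dots,y_N],\qquad Z_i=\sum_{j=1}^Nw_{ij}x_j\partial_j .\]
Let $I_A\subset R$ be generated by the binomials $y^l-y^{l'}$ with $Al=Al'$. For $\gamma\in\Z_p^n$, the \emph{GKZ hypergeometric system} is
\[\cM_\gamma=D\Big/\Big(DI_A+\sum_{i=1}^nD(Z_i+\gamma_i)\Big).\]
In the variables $\pi x_j$ this is the system of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. The factor $\pi$ is the usual normalization in Dwork's theory (see \cite{AS14}), and it has no effect when $I_A$ is homogeneous.

The module $\cM_\gamma$ is holonomic. Its rank $\dim_{K(x)}K(x)\otimes_{K[x]}\cM_\gamma$ equals $n!\vol(\Delta)$ for generic $\gamma$ \cite{Ado94}. When $K[\N A]$ is not Cohen--Macaulay, the rank can be larger at special parameters \cite{MMW}.

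\subsection{Frobenius structures}
Let $D^\dagger$ be the weak completion of $D$, recalled in \ref{Ddagger}. The arithmetic $\cD$-module attached to the GKZ equations is
\[\cM^\dagger_\gamma=D^\dagger\otimes_D\cM_\gamma .\]
Fu, Li, Wan and Zhang \cite{FLWZ} observed that Dwork's operator does not preserve the complex defining $\cM_\gamma^\dagger$, and they doubted that this module has a Frobenius structure of arithmetic interest. They therefore replaced the semigroup $\N A$ by its saturation $\delta\cap\Z^n$. Liu and Zhang \cite{LZ} constructed a Frobenius structure on the resulting complex for every rational $\gamma$. They too expected $\cM^\dagger_\gamma$ itself to have none in general.

We show that for rational $\gamma$ it always has one, provided one uses the right power of $p$. For $q=p^a$, $a\ge1$, let $\Fr_q$ be the $K$-morphism $x_j\mapsto x_j^q$. A \emph{$q$-Frobenius structure} on a $D^\dagger$-module $\cM$ is an isomorphism $\Fr_q^*\cM\cong\cM$. For a face $\tau$ of $\delta$, define the finite set
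\[\cE_\tau(\gamma)=\big((\gamma+\N A+\Z\tau)\cap\Z_p\tau\big)\big/\Z\tau\ \subset\ \Z_p\tau/\Z\tau .\]

\begin{thm}\label{main}
Let $\gamma,\gamma'\in\Z_p^n$.
\begin{itemize}
\item[(i)] $\cM_\gamma^\dagger$ has a $q$-Frobenius structure for some $q$ if and only if $\gamma\in\Q^n$.
\item[(ii)] For a given $q$, it has a $q$-Frobenius structure if and only if $q\,\cE_\tau(\gamma)=\cE_\tau(\gamma)$ for all faces $\tau$ of $\delta$.
\item[(iii)] $\cM^\dagger_\gamma\cong\cM^\dagger_{\gamma'}$ if and only if $\cE_\tau(\gamma)=\cE_\tau(\gamma')$ for all faces $\tau$ of $\delta$.
\end{itemize}
\end{thm}

For $\tau=\delta$, the condition in (ii) is the familiar $(q-1)\gamma\in\Z^n$. The other faces impose further conditions, and this accounts for the doubts in \cite{FLWZ,LZ}. In Example \ref{period} the parameter is integral, but the least admissible $q$ is arbitrarily large. Part (iii) is the $p$-adic counterpart of a theorem of Saito \cite[Theorem 2.1]{Saito}. Up to sign, $\cE_\tau(\gamma)$ is the $p$-integral part of his invariant $E_\tau(-\gamma)$.

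\subsection{The GKZ isocrystal and its trace function}
A Laurent polynomial $\sum_ja_jt^{w_j}$ is \emph{nondegenerate} if, for each face $\sigma$ of $\Delta$ with $0\notin\sigma$, the polynomial $\sum_{w_j\in\sigma}a_jt^{w_j}$ has no critical point on the torus over an algebraic closure. Let $U_0\subset\mathbb A^N_\kappa$ be the open set of such $a$. It is nonempty if $p$ divides no nonzero maximal minor of $A$ (Lemma \ref{minors}).

\begin{thm}\label{isoc}
Let $\gamma\in\Z_p^n$, and let $T$ be a divisor of $\mathbb P^N_\kappa$ whose complement lies in $U_0$.
\begin{itemize}
\item[(i)] The natural map $\cO({}^\dagger T)\otimes_{K[x]}\cM_\gamma\to({}^\dagger T)\cM^\dagger_\gamma$ is an isomorphism. Both sides are overconvergent isocrystals, of rank equal to the rank of $\cM_\gamma$.
\item[(ii)] If $\gamma\in\Q^n$, then $({}^\dagger T)\cM_\gamma^\dagger$ is an overconvergent $F$-isocrystal. Moreover $\cM_\gamma^\dagger$ is overholonomic, whether or not $U_0$ is empty.
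\end{itemize}
\end{thm}

There is no Liouville hypothesis in (i). For rational $\gamma$, the classical GKZ connection thus has a strong Frobenius structure in Dwork's sense whenever $U_0\ne\emptyset$. This includes the parameters at which the rank exceeds $n!\vol(\Delta)$, where the connection is too large to be the cohomology of the associated toric exponential sum.

The module $\cM^\dagger_\gamma$ is the homology in degree zero of an Euler--Koszul complex $\cK^\dagger_\gamma$, defined in \ref{EK}. Suppose that $q$ satisfies the condition of Theorem \ref{main}(ii) and that $\F_q\subset\kappa$. Let $\omega$ be the Teichm\"uller character of $\F_q$. Let $\psi(z)$ be the value of the series $\exp(\pi X-\pi X^q)$ at $X=\omega(z)$; this is a nontrivial additive character. For a face $\tau$, a class $\lambda\in\frac1{q-1}\Z\tau/\Z\tau$ and a point $a\in\F_q^N$, put
\[S_{\tau,\lambda}(a)=\sum_{t\in\Hom(\Z\tau,\F_q^*)}\omega\big(t^{(1-q)\lambda}\big)\,\psi\Big(\sum_{w_j\in\tau}a_jt^{w_j}\Big),\qquad
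c(\tau,\lambda)=\sum_{\sigma}(-1)^{\dim\sigma-\dim\tau}.\]
The last sum is over the faces $\sigma\supseteq\tau$ of $\delta$ such that $\cE_\sigma(\gamma)$ contains the class of $\lambda$.

\begin{thm}\label{trace}
There is an isomorphism $G:\cK^\dagger_\gamma\to\Fr_q^*\cK^\dagger_\gamma$ in the derived category with the following property. If $\cK^\dagger_{\gamma,a}$ is the derived fiber at the Teichm\"uller lift of $a\in\F_q^N$, then
\[\sum_{k=0}^n(-1)^{n-k}\Tr\big(G\mid H_k(\cK^\dagger_{\gamma,a})\big)=\sum_{\tau,\lambda}c(\tau,\lambda)\,(q-1)^{n-\dim\tau}S_{\tau,\lambda}(a).\]
\end{thm}

The face $\tau=\delta$ contributes $S_{\delta,\gamma}(a)$, the GKZ hypergeometric function over $\F_q$. The other faces contribute only for resonant $\gamma$. Example \ref{jump} shows how a rank jump appears in the trace.

\subsection{Horn systems}
Let $I\subset R$ be any ideal generated by monomials and by binomials $y^l-y^{l'}$ with $Al=Al'$. Replacing $I_A$ by $I$ gives a binomial $D$-module $\cM_{I,\gamma}$ in the sense of Dickenstein, Matusevich and Miller \cite{DMM}. Lattice basis ideals give the binomial form of Horn's systems, among them the systems of Appell and Lauricella. Put $\cM^\dagger_{I,\gamma}=D^\dagger\otimes_D\cM_{I,\gamma}$.

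\begin{thm}\label{horn}
Let $\gamma\in\Z_p^n$, and suppose that $\cM_{I,\gamma}$ is holonomic.
\begin{itemize}
\item[(i)] If $\gamma\in\Q^n$, there is an integer $m\geq 1$, depending on $A,I,\gamma$ but not on $p$, such that $\cM^\dagger_{I,\gamma}$ has a $q$-Frobenius structure whenever $q\equiv1$ modulo the prime-to-$p$ part of $m$.
\item[(ii)] If $\gamma\in\Q^n$, then $\cM^\dagger_{I,\gamma}$ is overholonomic after a finite extension of $K$.
\item[(iii)] Suppose that $p$ divides no nonzero maximal minor of $A$. After a finite extension of $K$, there is a divisor $T$ for which Theorem \ref{isoc}(i) holds for $\cM_{I,\gamma}$.
\end{itemize}
\end{thm}

Frobenius structures on hypergeometric equations originate with Dwork \cite{Dwork}; see also \cite{DL}. For equations in one variable we refer to Kedlaya \cite{Ked22}, Miyatani \cite{Miy} and Vargas-Montoya \cite{VM}. These constructions identify the equation with a direct image, or use its rigidity. In several variables, identifications with direct images are known for parameters that are not strongly resonant \cite{SW}, and in a mixed form for all parameters when $\N A$ is normal \cite{Steiner}. A general system is built from pieces of such objects by extensions. This is not enough, because an extension of modules with Frobenius structure need not have one.

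Our method is to let Dwork's operator change the module. We attach a $p$-adic Euler--Koszul complex, modeled on \cite{MMW}, to every $\Z_p^n$-graded $R$-module $M$. Dwork's operator is then always a quasi-isomorphism onto the Frobenius pull-back of the complex of the Veronese module $\bigoplus_uM_{qu}$. So the complex depends only on the degrees of $M$ that are $p$-adically close to $0$, and a Frobenius structure exists as soon as the Veronese modules are eventually periodic. This periodicity is close to the finite $F$-representation type of semigroup rings \cite{SV,Shibuta}.

The paper is organized as follows. Section \ref{s1} collects what we need from the theory of arithmetic $\cD$-modules. In Section \ref{s2} we construct the complex and study Dwork's operator. Section \ref{s3} contains the existence and classification theorems, Section \ref{s4} the results on overholonomicity and isocrystals, and Section \ref{s5} the trace formula.

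\section{Arithmetic $\cD$-modules on affine space}\label{s1}

\subsection{The ring $D^\dagger$}\label{Ddagger}
The ring $D^\dagger$ consists of the series $\sum a_{kl}x^ky^l$ with $a_{kl}\in K$ and $|a_{kl}|\le C\eta^{|k|+|l|}$ for some $C>0$ and $\eta<1$. One gets the same ring with $\partial^l/l!$ in place of $y^l$. It is the ring of global sections of Berthelot's sheaf $\cD^\dagger_{\mathscr P^N,\Q}(\infty)$. It is coherent, and taking global sections identifies coherent modules over the sheaf with coherent $D^\dagger$-modules \cite[Th\'eor\`eme 5.3.3]{Huyghe}; see also \cite{FLWZ}.

Overholonomic complexes form a triangulated category, stable under direct summands and under taking cohomology modules \cite{Caro09,Caro11}. An overholonomic complex with Frobenius structure stays overholonomic after tensoring with an overconvergent $F$-isocrystal \cite{CT}.

\subsection{Frobenius pull-back}\label{pullback}
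For a $D$-module $\cM$, the module $\Fr_q^*\cM=K[x]\otimes_{\Fr_q,K[x]}\cM$ has the action
\[\partial_j(f\otimes\xi)=\frac{\partial f}{\partial x_j}\otimes\xi+qx_j^{q-1}f\otimes\partial_j\xi .\]
In the basis $x^r$, $0\le r_j<q$, this action is given by a homomorphism $D\to\mathrm{Mat}_{q^N}(D)$. The entries of the image of $x^k\partial^l/l!$ are integral combinations of operators $x^{k'}\partial^{l'}/l'!$ with $l'_j\le l_j$ and $k_j'\le k_j+l_j+1$. So the homomorphism extends continuously to $D^\dagger\to\mathrm{Mat}_{q^N}(D^\dagger)$, and this defines the exact functor $\Fr_q^*$ on $D^\dagger$-modules. By Berthelot's Frobenius descent \cite[\S4.2]{Ber00}, it is an auto-equivalence of the category of coherent $D^\dagger$-modules.

\subsection{Isocrystals}\label{facts}
Let $T\supset\infty$ be a divisor of $\mathbb P_\kappa^N$ with complement $U$, and let $\mathscr U\subset\mathscr P^N$ be the corresponding formal open subscheme. Write $\cO({}^\dagger T)=\cO_{\mathscr P^N,\Q}({}^\dagger T)$, and write $({}^\dagger T)$ for extension of scalars to $\cD^\dagger_{\mathscr P^N,\Q}({}^\dagger T)$. The ring $B=\Gamma(\mathscr P^N,\cO({}^\dagger T))$ is a noetherian domain, flat over $K[x]$. We use three theorems of Berthelot.
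\begin{itemize}
\item[(a)] If $\cV$ is a coherent $\cO_{\mathscr U,\Q}$-module with a convergent integrable connection, then $\cV\to\cD^\dagger_{\mathscr U,\Q}\otimes_{\cD_{\mathscr U,\Q}}\cV$ is an isomorphism \cite[\S3.1]{Ber90}.
\item[(b)] A coherent $\cD^\dagger_{\mathscr P^N,\Q}({}^\dagger T)$-module which is $\cO_{\mathscr U,\Q}$-coherent on $\mathscr U$ is $\cO({}^\dagger T)$-coherent and is an overconvergent isocrystal; see \cite[2.2.12]{Caro06} and \cite[6.2.8]{Caro19}.
\item[(c)] A morphism of coherent $\cO({}^\dagger T)$-modules is an isomorphism if it is one on $\mathscr U$ \cite[4.3.10]{Ber96}.
\end{itemize}

Let $V$ be a finite-dimensional $K(x)$-vector space with an integrable connection. Norm $V$ by a basis and the Gauss norm. Its \emph{generic radius} $r(V)$ is the supremum of the $\eta<1$ such that $|\partial^kv/k!|\,\eta^{|k|}\to0$ for all $v\in V$. In a short exact sequence, the radius of the middle term is the minimum of the other two; see \cite[Chapter 9]{Ked10}. The spectral norm of $\mathscr U$ is the Gauss norm. So if $\cM$ is a $D$-module and $\cO_{\mathscr U,\Q}\otimes_{K[x]}\cM$ is coherent, its connection is convergent exactly when $r(K(x)\otimes\cM)=1$.

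\section{The $p$-adic Euler--Koszul complex}\label{s2}

In this section the columns of $A$ need not generate $\Z^n$. For $J\subset\{1,\dots,N\}$, let $A_J$ be the submatrix with columns $w_j$, $j\in J$.

\subsection{Construction of $\cK^\dagger(M)$}\label{EK}
A \emph{graded module} will be a finitely generated $R$-module $M=\bigoplus_{u\in\Z_p^n}M_u$ with $y_jM_u\subset M_{u+w_j}$. Since $y_jZ_i=(Z_i+w_{ij})y_j$, the formula
\[E_i(P\otimes m)=P(Z_i+u_i)\otimes m\qquad(m\in M_u)\]
defines commuting endomorphisms $E_1,\dots,E_n$ of the $D$-module $D\otimes_RM$ and of the coherent $D^\dagger$-module $L(M)=D^\dagger\otimes_RM$. Let $\cK(M)$ and $\cK^\dagger(M)$ be their homological Koszul complexes. Denote the homology in degree zero by $H(M)$ and $H^\dagger(M)=D^\dagger\otimes_DH(M)$.

If $M=R/I$ with its generator placed in degree $\gamma$, then $H(M)=\cM_{I,\gamma}$ and $H^\dagger(M)=\cM^\dagger_{I,\gamma}$. For $I=I_A$ we write $\cK^\dagger_\gamma=\cK^\dagger(M)$.

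Let $W_\rho$ be the commutative Tate algebra of the polydisc $|x_j|,|y_j|\le\rho$, and let $W=\bigcup_{\rho>1}W_\rho=K\langle x,y\rangle^\dagger$. Writing $x$ to the left of $y$ identifies $D^\dagger$ with $W$ as a $(K[x],R)$-bimodule. Thus $L(M)=W\otimes_RM$. Since $W$ is flat over $R$, the functor $\cK^\dagger$ is exact, and so is $\cK$. On $W\otimes_RM$ we have
\begin{equation}\label{ops}
\partial_j=\frac{\partial}{\partial x_j}+\pi y_j,\qquad E_i=\vartheta_i+\pi\sum_jw_{ij}x_jy_j,
\end{equation}
where $\vartheta_i(f\otimes m)=\big(\sum_jw_{ij}y_j\frac{\partial f}{\partial y_j}+u_if\big)\otimes m$ for $m\in M_u$.

\begin{lem}\label{inactive}
Suppose that $y_jM=0$ for $j\notin J$, and that all degrees of $M$ lie in a coset $u+KA_J$ with $u\notin KA_J$. Then $\cK(M)$ and $\cK^\dagger(M)$ are acyclic.
\end{lem}
\begin{proof}
Choose a linear form $h=(h_i)$ on $K^n$ with $h(u)=1$ and $h(w_j)=0$ for $j\in J$. Then
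\[\sum_ih_iE_i(P\otimes m)=P\Big(1+\pi\sum_{j\notin J}h(w_j)x_jy_j\Big)\otimes m=P\otimes m .\]
Each $E_i$ is null-homotopic on the Koszul complex, hence so is the identity.
\end{proof}

\subsection{Dwork's operator}
For a power $q$ of $p$, define $\Psi_qM$ by $(\Psi_qM)_u=M_{qu}$, with $y_j$ acting as $y_j^q$. For $c\in\Z_p^n/q\Z_p^n$ put $M[c]=\bigoplus_{u\in c}M_u$. These are finitely generated $K[y^q]$-modules, and $\Psi_qM$ is $M[0]$ regraded. So $\Psi_qM$ is a graded module. Since $W=K\langle x,y^q\rangle^\dagger\otimes_{K[y^q]}R$, we have
\[L(M)=\bigoplus_cL[c],\qquad L[c]=K\langle x,y^q\rangle^\dagger\otimes_{K[y^q]}M[c].\]
We identify $\Fr_q^*L(\Psi_qM)$ with $L[0]$ by $f(x)\otimes g(x,y)\otimes m\mapsto f(x)g(x^q,y^q)\otimes m$.

Dwork's series $\exp(\pi X-\pi X^q)$ and its inverse converge on a disc of radius greater than $1$. Hence
\[\Theta=\prod_{j=1}^N\exp(\pi x_jy_j-\pi x_j^qy_j^q)\]
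is a unit of $W$. Let $G:L(M)\to\Fr_q^*L(\Psi_qM)$ be multiplication by $\Theta$ followed by projection to $L[0]$.

\begin{thm}\label{dwork}
For every graded module $M$, the maps $q^kG$ in degree $k$ form a $D^\dagger$-linear quasi-isomorphism
\[\cK^\dagger(M)\longrightarrow\Fr_q^*\cK^\dagger(\Psi_qM).\]
\end{thm}
\begin{proof}
From \eqref{ops} we obtain
\[\partial_j':=\Theta\partial_j\Theta^{-1}=\frac{\partial}{\partial x_j}+q\pi x_j^{q-1}y_j^q,\qquad
E_i':=\Theta E_i\Theta^{-1}=\vartheta_i+q\pi\sum_jw_{ij}x_j^qy_j^q .\]
These operators preserve each $L[c]$. On $L[0]=\Fr_q^*L(\Psi_qM)$, the operator $\partial'_j$ is the action described in \ref{pullback}, and $E_i'=q\,\Fr_q^*(E_i)$. Hence $G$ is $D$-linear and $GE_i=q\,\Fr_q^*(E_i)G$. It follows that the $q^kG$ form a morphism of complexes.

The module $L(M)$ is the inductive limit of the Banach spaces $W_\rho\otimes_RM$. If $P_\nu\in D$ are the truncations of $P\in D^\dagger$ and $\xi\in L(M)$, then $P_\nu\xi\to P\xi$ in one of these spaces. By \ref{pullback} the same holds in $\Fr_q^*L(\Psi_qM)$. The map $G$ sends each Banach space continuously to a Banach space of the target. Therefore $G$ is $D^\dagger$-linear.

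Multiplication by $\Theta$ identifies $\cK^\dagger(M)$ with the sum of the Koszul complexes of $E_1',\dots,E_n'$ on the $L[c]$. Our morphism kills the summands with $c\neq0$ and is bijective on the summand $c=0$. So it suffices to show, for $c\ne0$, that some $E_i'$ is bijective on $L[c]$. Choose $i$ with $c_i\neq0$.

The graded $K[y^q]$-module $M[c]$ has a finite presentation by free modules whose generators have degrees in $c$. The operator $E_i'$ acts compatibly on the induced presentation of $L[c]$. We may therefore assume that $L[c]$ is free over $K\langle x,y^q\rangle^\dagger$ on one generator, of degree $u\in c$. Then $\vartheta_i$ multiplies the monomial $x^ky^{ql}$ by $u_i+q(Al)_i$, which has absolute value $|u_i|>|q|$. On series converging on the closed polydisc of radius $\rho$, the operator $\vartheta_i$ thus has an inverse of norm less than $|q|^{-1}$, while $E_i'-\vartheta_i$ has norm at most $|q\pi|\rho^{2q}$. So $E_i'$ is bijective there as soon as $|\pi|\rho^{2q}\le1$. Now let $\rho$ tend to $1$.
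\end{proof}

\begin{cor}\label{null}
If the degrees of $M$ avoid a neighborhood of $0$ in $\Z_p^n$, then $\cK^\dagger(M)$ is acyclic.
\end{cor}
\begin{proof}
In this case $\Psi_qM=0$ for large $q$.
\end{proof}

\subsection{Monomial modules}
An \emph{$A$-set} is a finite union $\Sigma$ of sets $u+\N A$ with $u\in\Z_p^n$. It defines a graded module $K[\Sigma]=\bigoplus_{u\in\Sigma}Kt^u$, on which $y_j$ acts as $t^{w_j}$. We have $\cK_\gamma^\dagger=\cK^\dagger(K[\gamma+\N A])$, and
\[\Psi_qK[\Sigma]=K[\Psi_q\Sigma],\qquad\text{where }\ \Psi_q\Sigma=\{u\in\Z_p^n:qu\in\Sigma\}.\]
For a face $\tau$ we regard $K[u+\N\tau]$ as a graded module killed by the $y_j$ with $w_j\notin\tau$.

\begin{lem}\label{filt}
If $\Sigma\subset\Sigma'$ are $A$-sets, then $K[\Sigma']/K[\Sigma]$ has a finite filtration with quotients $K[u+\N\tau]$, where $\tau$ is a face of $\delta$ and $u\in\Sigma'\setminus(\Sigma+\Z\tau)$. If $\Sigma+\Z A=\Sigma'+\Z A$, only proper faces occur.
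\end{lem}
\begin{proof}
Take a graded prime filtration. The quotients of $K[\N A]$ by graded primes are the rings $K[\N\tau]$. Each degree occurs at most once in $K[\Sigma']$, so $u+\N\tau$ does not meet $\Sigma$. This means $u\notin\Sigma+\Z\tau$. The last assertion follows.
\end{proof}

\begin{lem}\label{series}
For an $A$-set $\Sigma\subset\Q^n$, the module $L(K[\Sigma])$ consists of the series $\sum_{k\in\N^N,u\in\Sigma}a_{ku}x^kt^u$ with $|a_{ku}|\le C\eta^{|k|+|u|}$ for some $C>0$ and $\eta<1$. Here $|u|$ is a real norm.
\end{lem}
\begin{proof}
Write $\Sigma=\bigcup_i(s_i+\N A)$, and let $\ell(u)$ be the least $|l|$ such that $l\in\N^N$ and $u=s_i+Al$ for some $i$. Submodules of finite free $W_\rho$-modules are closed. So $W_\rho\otimes_RK[\Sigma]$ is the completion of $K[x]\otimes K[\Sigma]$ for the quotient norm, in which the $x^kt^u$ are orthogonal of norm $\rho^{|k|+\ell(u)}$. Clearly $|u|\le C(1+\ell(u))$. Conversely, the exponents of the standard monomials of $I_A$, for any term order, form a finite union of sets $b+\N^J$, and $A$ maps this union bijectively onto $\N A$. So each $A_J$ here is injective, which gives $\ell(u)\le C(1+|u|)$.
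\end{proof}

By Lemma \ref{series} and \eqref{ops}, the complex $\cK^\dagger(K[\delta\cap\Z^n])$ is the $p$-adic GKZ hypergeometric complex of \cite{FLWZ} with parameter $0$. Our degree $k$ is their degree $n-k$. We need their results only for this parameter.

\begin{thm}[{\cite[Propositions 1.9, 1.18 and Theorem 1.15]{FLWZ}}]\label{flwz}
Let $A$ be any integer matrix of rank $n$. Then $\cK^\dagger(K[\delta\cap\Z^n])$ is overholonomic and has a Frobenius structure. If the complement of $T$ lies in $U_0$, then $({}^\dagger T)H^\dagger(K[\delta\cap\Z^n])$ is an overconvergent isocrystal of rank $n!\vol(\Delta)$. At points of $U_0$, the fibers of the complex have homology only in degree zero.
\end{thm}

\section{Proof of Theorem \ref{main} and Theorem \ref{horn}(i)}\label{s3}

\subsection{Test modules}\label{test}
The following modules are a bounded variant of the spaces of formal series used in \cite{Saito}. Let $J\subset\{1,\dots,N\}$ and $v\in K^J\subset K^N$, and put $\lambda=-Av$. Let $\Omega=v+\Z^J\times\N^{J^c}$. Let $P_{J,v}$ be the right $D$-module with basis $[s]$, $s\in\Omega$, and action
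\[[s]y_j=[s+e_j],\qquad [s]x_j=\pi^{-1}s_j[s-e_j],\]
where $e_j$ is the $j$-th unit vector. It is holonomic, and $[s]Z_i=(As)_i[s]$.

For a graded module $M$, let $M_J$ be its localization at the $y_j$ with $j\in J$. The map $[s]\otimes m\mapsto y^{s-v}m$ identifies $P_{J,v}\otimes_RM$ with $M_J$. On the part of degree $u$, the operator $E_i$ acts by $u_i-\lambda_i$. Hence
\begin{equation}\label{stalk}
P_{J,v}\otimes_DH(M)\cong(M_J)_\lambda .
\end{equation}

Now let $v\in\Z_p^J$. The dual $P_{J,v}^\vee$ is the left $D$-module of all functions $\Omega\to K$. Let $N_{J,v}$ be the Banach space of bounded functions. We have
\[(x^ky^l\varphi)(s)=\pi^{-|k|}\,k!\binom sk\varphi(s-k+l),\qquad\Big|\pi^{-|k|}\,k!\binom sk\Big|\le\prod_j\max(1,pk_j).\]
Therefore $N_{J,v}$ is a $D$-submodule, and the action extends to $D^\dagger$.

For an $A$-set $\Sigma$ and a face $\tau$, put $\Sigma_\tau=(\Sigma+\Z\tau)\cap\Z_p\tau$.

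\begin{prop}\label{class}
For $A$-sets $\Sigma$ and $\Sigma'$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma_\tau=\Sigma'_\tau$ for all faces $\tau$.
\item[(ii)] The inclusions of $\cK^\dagger(K[\Sigma])$ and $\cK^\dagger(K[\Sigma'])$ in $\cK^\dagger(K[\Sigma\cup\Sigma'])$ are quasi-isomorphisms.
\item[(iii)] $H^\dagger(K[\Sigma])\cong H^\dagger(K[\Sigma'])$.
\end{itemize}
\end{prop}
\begin{proof}
Assume (i). Let $K[u+\N\tau]$ be a quotient in the filtration of $K[\Sigma\cup\Sigma']/K[\Sigma]$ given by Lemma \ref{filt}. Then $u\in\Sigma'$ and $u\notin\Sigma+\Z\tau$. If $u$ were in $\Z_p\tau$, it would lie in $\Sigma_\tau'\setminus\Sigma_\tau$. So the compact set $u+\Z_p\tau$ does not contain $0$, and $\cK^\dagger(K[u+\N\tau])$ is acyclic by Corollary \ref{null}. By symmetry this proves (ii). Clearly (ii) implies (iii).

To deduce (i) from (iii), we recover $\Sigma_\tau$ from the module. Let $\lambda\in\Z_p\tau$ and $J=\{j:w_j\in\tau\}$, and choose $v\in\Z_p^J$ with $Av=-\lambda$. Since $K[\Sigma]_J=K[\Sigma+\Z\tau]$, formula \eqref{stalk} gives
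\[\Hom_{D^\dagger}\big(H^\dagger(K[\Sigma]),N_{J,v}\big)\subset\Hom_D\big(H(K[\Sigma]),P_{J,v}^\vee\big)=\big(K[\Sigma+\Z\tau]_\lambda\big)^\vee .\]
If $\lambda\notin\Sigma_\tau$, this space is zero. If $\lambda\in\Sigma_\tau$, the functional $t^\lambda\mapsto1$ corresponds to the homomorphism sending each generator $1\otimes t^u$ to the characteristic function of $\{s\in\Omega:As+u=0\}$. These functions are bounded. So $\lambda\in\Sigma_\tau$ if and only if $H^\dagger(K[\Sigma])$ has a nonzero $D^\dagger$-linear map to $N_{J,v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Sigma=\gamma+\N A$, so that $\cE_\tau(\gamma)=\Sigma_\tau/\Z\tau$. Part (iii) is a case of Proposition \ref{class}.

By Theorem \ref{dwork}, $\cM_\gamma^\dagger\cong\Fr_q^*H^\dagger(K[\Psi_q\Sigma])$. Since $\Fr_q^*$ is an equivalence, $\cM^\dagger_\gamma$ has a $q$-Frobenius structure if and only if $H^\dagger(K[\Sigma])\cong H^\dagger(K[\Psi_q\Sigma])$. Now
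\[(\Psi_q\Sigma)_\tau=\{\lambda\in\Z_p\tau:q\lambda\in\Sigma_\tau\}.\]
Indeed, if $q\lambda+b\in\Sigma$ with $b\in\N\tau$, then $q(\lambda+b)\in\Sigma$, and the other inclusion is clear. Multiplication by $q$ is bijective on $\Z_p\tau/\Z\tau\cong(\Z_p/\Z)^{\dim\tau}$. Thus Proposition \ref{class} gives (ii).

The condition for $\tau=\delta$ says $(q-1)\gamma\in\Z^n$, which forces $\gamma\in\Q^n$. Conversely, suppose that $e\gamma\in\Z^n$ with $e\geq1$, and let $f$ be a common multiple of the indices $[\Z^n\cap\Q\tau:\Z\tau]$. Then $ef$ kills every element of every $\cE_\tau(\gamma)$, hence so does its prime-to-$p$ part. Any $q$ congruent to $1$ modulo this part satisfies (ii). This proves (i).
\end{proof}

\begin{examp}\label{period}
Let $m\ge2$ be prime to $p$. Let $A$ have columns $(m,0),(1,1),(0,1)$, and let $\gamma=(0,-1)$. For the ray $\tau$ through $(m,0)$, the set $\cE_\tau(\gamma)$ consists of the classes of $(0,0)$ and $(1,0)$ modulo $\Z(m,0)$. For the other faces it is $\{0\}$. So $\cM_\gamma^\dagger$ has a $q$-Frobenius structure if and only if $q\equiv1\bmod m$.
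\end{examp}

\subsection{Proof of Theorem \ref{horn}(i)}\label{hornproof}
Let $M=R/I$, with its generator in degree $\gamma$. The tensor product over $D$ of two holonomic modules is finite-dimensional \cite[Chapter 1, \S6]{Bjork}. So for any $\gamma$, holonomicity and \eqref{stalk} imply
\begin{equation}\label{finite}
\dim_K(M_J)_\lambda<\infty\qquad\text{for all $J$ and all $\lambda\in KA_J$.}
\end{equation}

Write $l\sim l'$ if $y^l-y^{l'}\in I$. This is a congruence on the monoid $\N^N$. Every such congruence is a semilinear subset of $\N^{2N}$ \cite{ES}, and so is definable in Presburger arithmetic. Fix a term order. Modulo $I$, each monomial is either zero or equal to a unique standard monomial. The exponents of the standard monomials form a finite disjoint union of sets $C_i=b_i+\N^{J_i}$.

Let $\gamma$ be rational with least common denominator $e$, which is prime to $p$. Call $i$ \emph{active} if $\gamma+Ab_i\in\Q A_{J_i}$. If $i$ is not active, the degrees of the monomials from $C_i$ avoid a $p$-adic neighborhood of $0$. If $i$ is active, then $A_{J_i}$ is injective. Otherwise the elements $y^{b_i+l}$, $l\in\Z^{J_i}\cap\ker A$, would form an infinite independent family in $(M_{J_i})_{\gamma+Ab_i}$, contrary to \eqref{finite}. For active $i,i'$ and $1\le j\le N$, put
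\begin{align*}
X_i&=\{e(\gamma+Al):l\in C_i\}\subset\Z^n,\\
Y_{ii'j}&=\{(e(\gamma+Al),h):l\in C_i,\ h\in\N,\ l+he_j\sim l'\text{ for some }l'\in C_{i'}\}\subset\Z^{n+1}.
\end{align*}
Let $Q$ be a large power of $p$. Then $\Psi_QM$ has a basis indexed by the pairs $(i,z)$ with $i$ active, $z\in\Z^n$ and $Qz\in X_i$. The element $(i,z)$ has degree $z/e$. The variable $y_j$ sends it to $(i',z+ew_j)$ if $Q\cdot(z,1)\in Y_{ii'j}$, and to zero if there is no such $i'$.

The sets $X_i$ and $Y_{ii'j}$ are Presburger definable and do not depend on $p$. By quantifier elimination, each is a Boolean combination of conditions $g(\cdot)\ge c$ and $g(\cdot)\equiv c\bmod m$. Here $g$ is an integral linear form, $c\in\Z$, and we may use one modulus $m$ throughout. For an integral vector $z$ and $Q>|c|$, the truth of $g(Qz)\ge c$ does not depend on $Q$. The truth of $g(Qz)\equiv c$ depends only on $Q$ modulo $m$.

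If $q\equiv1$ modulo the prime-to-$p$ part of $m$, then $qQ\equiv Q\bmod m$ for large $Q$. Hence $\Psi_{qQ}M\cong\Psi_QM$. Applying Theorem \ref{dwork} twice, we get
\[\Fr_q^*H^\dagger(M)\cong\Fr_{qQ}^*H^\dagger(\Psi_QM)\cong\Fr_{qQ}^*H^\dagger(\Psi_{qQ}M)\cong H^\dagger(M).\]
This proves Theorem \ref{horn}(i).

\section{Proof of Theorem \ref{isoc} and Theorem \ref{horn}(ii), (iii)}\label{s4}

Let $J\subset\{1,\dots,N\}$, and let $\zeta=(\zeta_j)_{j\in J}$ be roots of unity in $K$. For an $A_J$-set $\Sigma$, let $K[\Sigma]_\zeta$ be the space $K[\Sigma]$ with $y_j$ acting as $\zeta_jt^{w_j}$ for $j\in J$ and as $0$ for $j\notin J$. The next lemma is a form of the toral--Andean dichotomy of \cite{DMM}.

\begin{lem}\label{toral}
Let $M=R/I$ with its generator in degree $\gamma$, and suppose that $H(M)$ is holonomic. After a finite extension of $K$, the module $M$ has a finite filtration in which each quotient either satisfies the hypothesis of Lemma \ref{inactive}, or has the form $K[u+\N A_J]_\zeta$ with $u\in\gamma+\Z^n$.
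\end{lem}
\begin{proof}
It suffices to find such a filtration over $\overline K$. Take a graded prime filtration. Consider a quotient $R/\mathfrak p$, with generator in degree $u$, and put $J=\{j:y_j\notin\mathfrak p\}$. If $u\notin KA_J$, we are in the first case.

Otherwise, the part of $(R/\mathfrak p)_J$ in the degree of its generator is a subquotient of $(M_J)_u$. By \eqref{finite} it is a finite-dimensional domain over $\overline K$, so it equals $\overline K$. Hence the $y^l$ with $l\in\Z^J\cap\ker A$ act on $(R/\mathfrak p)_J$ through a character. They permute the finite basis of $(M_J)_u$ formed by the nonzero classes of monomials, so the character has finite order. Extend it to a character $l\mapsto\zeta^l$ of $\Z^J$ of finite order. Then $K[u+\N A_J]_\zeta$ surjects onto $R/\mathfrak p$. The map is injective, because the graded pieces of its source are one-dimensional and no monomial in the $y_j$, $j\in J$, lies in $\mathfrak p$.
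\end{proof}

\subsection{Reduction to a matrix of full rank}\label{reduce}
Let $\Lambda=\Z^n\cap\Q A_J$ have rank $d$, and let $\delta_J$ be the cone spanned by $A_J$. Choose a basis of $\Z^n$ which begins with a basis of $\Lambda$. Let $A'$ be the $d\times N$ matrix whose $j$-th column is $w_j\in\Lambda$ for $j\in J$ and $0$ otherwise.

Suppose $\Sigma\subset KA_J$. Then $E_{d+1},\dots,E_n$ vanish for the module $K[\Sigma]_\zeta$. So its complexes $\cK$ and $\cK^\dagger$ are sums of shifts of the Koszul complexes of $E_1,\dots,E_d$. By \eqref{ops}, the latter arise from the complexes of $K[\Sigma]$ for the matrix $A'$ by two operations. One substitutes $\zeta_jx_j$ for $x_j$, $j\in J$, and one twists by the Dwork $F$-isocrystal $\exp(-\pi\sum_{j\notin J}x_j)$. Both operations preserve generic radii and the class of overholonomic complexes with Frobenius structure. If $d=0$, the complexes of $K[0]_\zeta$ are sums of shifts of a Dwork isocrystal. This starts the two inductions below.

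\begin{prop}\label{ovhol}
If $u\in\Z_p^n\cap\Q^n$, then $\cK^\dagger(K[u+\N A_J]_\zeta)$ is overholonomic.
\end{prop}
\begin{proof}
We use induction on $d$. By Lemma \ref{inactive} we may assume $u\in e^{-1}\Lambda$, with $e$ prime to $p$. Theorem \ref{flwz} for the matrix $eA'$, together with \ref{reduce}, shows that $\cK^\dagger(K[\delta_J\cap e^{-1}\Lambda]_\zeta)$ is overholonomic. Decomposing by cosets of $\Z A_J$, we find the direct summand belonging to $\Sigma'=\delta_J\cap(u+\Z A_J)$. Put $\Sigma=u+\N A_J$. By Lemma \ref{filt} for $A_J$, the quotients of $K[\Sigma\cup\Sigma']_\zeta$ by $K[\Sigma]_\zeta$ and by $K[\Sigma']_\zeta$ are filtered by modules belonging to proper faces of $\delta_J$. Their complexes are overholonomic by induction, and the result follows.
\end{proof}

Fix $T$, $U$ and $B$ as in \ref{facts}. Call a graded module $M$ \emph{good} if, for every homology module $V$ of the algebraic complex $\cK(M)$, the $B$-module $B\otimes_{K[x]}V$ is finitely generated and $r(K(x)\otimes V)=1$. Direct summands of good modules are good. If two terms of a short exact sequence are good, so is the third.

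\begin{prop}\label{good}
Suppose that $\sum_{j\in J}\zeta_ja_jt^{w_j}$ is nondegenerate, with respect to $A_J$, for all $a\in U(\overline\kappa)$. Then $K[u+\N A_J]_\zeta$ is good for every $u\in\Z_p^n$.
\end{prop}
\begin{proof}
The hypothesis passes to the faces of $\delta_J$, and we again use induction on $d$. By Lemma \ref{inactive} and \ref{reduce}, we may replace $A$ by $A'$ and assume $\zeta=1$ and $u\in\Z_p^d$. Let $\delta$ and $\Delta$ now refer to $A'$, and put
\[M^u=K[u+\delta\cap\Z^d],\qquad V_u=K(x)\otimes H(M^u).\]
It suffices to show that $M^u$ is good. Indeed, its direct summand $K[u+\delta\cap\Z A']$ contains $K[u+\N A']$, and the quotient is good by Lemma \ref{filt} and induction.

\medskip
\textbf{Claim 1.} The complex $B\otimes\cK(M^u)$ has homology only in degree zero, and this homology is projective of rank $d!\vol(\Delta)$. In suitable bases, the connection matrices of $V_u$ are polynomials in $u$ with coefficients in $K(x)$.

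Filter $K[\delta\cap\Z^d]$ by the Newton degree $\min\{c\ge0:v\in c\Delta\}$ of $t^v$, and transport the filtration to $M^u$. Put $F=\sum_jx_jt^{w_j}$. The operator $\vartheta_i$ preserves the filtration. So the associated graded complex of $\cK(M^u)$ is the Koszul complex of the degree one parts of the $\pi t_i\partial F/\partial t_i$, and it does not depend on $u$. For a nondegenerate polynomial over a field, these elements form a regular sequence with quotient of dimension $d!\vol(\Delta)$ \cite{Kou}, \cite[\S2]{AS89}.

Nondegeneracy is an open condition on $\mathbb A^N_\Z$. Indeed, it says that for each face $\sigma$ not containing $0$, the $t_i\partial F_\sigma/\partial t_i$ have no common zero on the projective toric scheme of $\sigma$. Hence it holds at every maximal ideal of $B$. Each graded piece of the Koszul complex over $B$ is thus a bounded complex of finite free modules whose closed fibers are exact in positive degrees. It is therefore exact in positive degrees, with projective $H_0$. The ranks add up to $d!\vol(\Delta)$, which proves the first assertion.

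The same filtration argument applies over $K(x)[u_1,\dots,u_d]$, with $u$ indeterminate. Monomials which give a basis of the graded quotient over $K(x)$ then give a basis of $H_0$ over this ring. This proves the second assertion.

\medskip
\textbf{Claim 2.} We have $r(V_0)=1$.

Consider the horizontal map $\cO_{\mathscr U,\Q}\otimes H(M^0)\to H^\dagger(M^0)|_{\mathscr U}$. By Claim 1 and Theorem \ref{flwz}, both sides are locally projective of the same rank, and the target is a convergent isocrystal. The image is a coherent submodule stable under the connection. It is closed, hence stable under $\cD^\dagger_{\mathscr U,\Q}$. Since it generates the target over $\cD^\dagger_{\mathscr U,\Q}$, the map is surjective. So it is an isomorphism.

\medskip
\textbf{Claim 3.} We have $r(V_u)\to1$ as $u\to0$ in $\Z_p^d$.

Let $C_j(u)$ be the connection matrices of Claim 1. Expand them at the generic point, as power series in $z=(z_1,\dots,z_N)$ over the completion of $K(x)$ for the Gauss norm. Let $Y_u$ be the solution of $\partial Y_u/\partial z_j=C_j(u)Y_u$ with $Y_u(0)=1$. By Claim 2, $Y_0$ and $Y_0^{-1}$ converge on the open unit polydisc. Put $Y=Y_0^{-1}Y_u$. Then
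\[\sum_jz_j\frac{\partial Y}{\partial z_j}=CY,\qquad C=\sum_jz_jY_0^{-1}\big(C_j(u)-C_j(0)\big)Y_0 .\]
Fix $\eta<1$ and an integer $s\ge1$. For $u$ close to $0$, the norm of $C$ on the polydisc of radius $\eta$ is at most $p^{-s}$. The homogeneous parts $Y^{(k)}$ of $Y$ then satisfy $|k|\,\|Y^{(k)}\|_\eta\le p^{-s}\max_{i<k}\|Y^{(i)}\|_\eta$. Hence
\[\|Y^{(k)}\|_\eta\le\prod_{i=1}^k\max\big(1,p^{-s}/|i|\big)\le p^{k/(p^s(p-1))},\]
where $|k|$ and $|i|$ are $p$-adic absolute values. So $r(V_u)\ge\eta\,p^{-1/(p^s(p-1))}$, which proves the claim.

\medskip
Finally, let $b\in\Z^d$. By Lemma \ref{filt} and induction, $M^u$ and $M^{u+b}$ embed in a common module with good cokernels. The long exact sequences give $r(V_u)=r(V_{u+b})$. Since $u+\Z^d$ accumulates at $0$, Claim 3 gives $r(V_u)=1$. With Claim 1, this shows that $M^u$ is good.
\end{proof}

\begin{lem}\label{minors}
If $p$ divides no nonzero maximal minor of $A$, then for every $J$ the general polynomial $\sum_{j\in J}a_jt^{w_j}$ over $\overline\kappa$ is nondegenerate.
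\end{lem}
\begin{proof}
Columns that are independent over $\Q$ remain so modulo $p$. Consider a face not containing $0$, on which lie $s$ columns spanning a space of dimension $r$. A point $t$ is critical for this face if and only if $(a_jt^{w_j})_j$ lies in a fixed linear subspace of $\overline\kappa^s$ of codimension $r$. The torus acts on $\overline\kappa^s$ through a group of dimension $r$ which contains the scalars. So the degenerate coefficient vectors form a set of dimension at most $s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isoc} and Theorem \ref{horn}(ii), (iii)]
Let $M=R/I$ with its generator in degree $\gamma$. For $I=I_A$ we have $M=K[\gamma+\N A]$, and Propositions \ref{ovhol} and \ref{good} apply directly. For general $I$, take the filtration of Lemma \ref{toral}. For Theorem \ref{horn}(iii), use Lemma \ref{minors} to choose $T$ so that Proposition \ref{good} applies to the finitely many pairs $(J,\zeta)$ that occur. In either case $H^\dagger(M)$ is overholonomic for rational $\gamma$, and $M$ is good for the divisor $T$ in question.

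Thus $\cO({}^\dagger T)\otimes H(M)$ is coherent, and its restriction $\cV$ to $\mathscr U$ has a convergent connection. By \ref{facts}(a),
\[\cV\xrightarrow{\ \sim\ }\cD^\dagger_{\mathscr U,\Q}\otimes_{\cD_{\mathscr U,\Q}}\cV=H^\dagger(M)|_{\mathscr U}.\]
By \ref{facts}(b), $({}^\dagger T)H^\dagger(M)$ is an overconvergent isocrystal. By \ref{facts}(c), the natural map from $\cO({}^\dagger T)\otimes H(M)$ to it is an isomorphism. Its rank is $\dim_{K(x)}K(x)\otimes H(M)$, because $B$ is a domain containing $K[x]$. For rational $\gamma$, it inherits a Frobenius structure from $H^\dagger(M)$.
\end{proof}

\begin{rmk}
The complex studied by Liu and Zhang is $\cK^\dagger(K[\Sigma])$ for $\Sigma=\gamma+\delta\cap\Z^n$. Here $\Sigma_\tau$ is either empty or equal to $(\gamma+\Z^n)\cap\Z_p\tau$. So Theorem \ref{dwork} and Proposition \ref{class} recover their Frobenius structure when $(q-1)\gamma\in\Z^n$. The proof above also shows that their module is an overconvergent isocrystal of rank $n!\vol(\Delta)$ on $U_0$ for every $\gamma\in\Z_p^n$. In \cite{LZ} this is proved for rational $\gamma$.
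\end{rmk}

\section{Proof of Theorem \ref{trace}}\label{s5}

Put $\Sigma=\gamma+\N A$, and assume $q\,\cE_\tau(\gamma)=\cE_\tau(\gamma)$ for all $\tau$. Define
\[\Sigma^\natural=\{u\in\Z_p^n:q^ku\in\Sigma\text{ for all large }k\}.\]
For $\gamma=0$ this is the construction of the weak normalization of a semigroup; compare \cite{MS}. The set $\Sigma^\natural$ is stable under $\N A$ and lies in $\delta\cap\frac1{q-1}\Z^n$. So it is an $A$-set, and clearly $\Psi_q\Sigma^\natural=\Sigma^\natural$.

\begin{lem}\label{natural}
Let $u\in\Q^n\cap\Z_p\tau$ lie in the relative interior of the face $\tau$. Then $u\in\Sigma^\natural$ if and only if $u\in\Sigma_\tau$. Moreover $\Sigma^\natural_\tau=\Sigma_\tau$ for all $\tau$.
\end{lem}
\begin{proof}
By the assumption on $q$, the conditions $u\in\Sigma_\tau$ and $q^ku\in\Sigma_\tau$ are equivalent. So $u\in\Sigma^\natural$ implies $u\in\Sigma_\tau$.

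Conversely, let $u\in\Sigma_\tau$. Write $\Sigma_\tau$ as a finite union of cosets $s+\Z\tau$ with $s\in\Sigma\cap\Q\tau$. Choose $b\in\N\tau$ with $b+(\tau\cap\Z\tau)\subset\N\tau$. For large $k$ we have $q^ku-s-b\in\tau$ for all these $s$, since $u$ is in the relative interior. For the $s$ whose coset contains $q^ku$, we get $q^ku\in s+\N\tau\subset\Sigma$.

Finally, $\Sigma_\tau$ and $\Sigma_\tau^\natural$ are stable under $\Z\tau$. Any element of $\Sigma_\tau$ can be translated by $\N\tau$ into the relative interior of $\tau$. Any element of $\Sigma^\natural_\tau$ can be translated into the intersection of that interior with $\Sigma^\natural$. So the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By Lemma \ref{natural} and Proposition \ref{class}, $\cK_\gamma^\dagger$ is isomorphic to $\cK^\dagger(K[\Sigma^\natural])$ in the derived category. Since $\Psi_q\Sigma^\natural=\Sigma^\natural$, Theorem \ref{dwork} gives a quasi-isomorphism from the latter complex to its own Frobenius pull-back. This is $G$.

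The Koszul complex of the $x_j-\omega(a_j)$ on $W$ is a resolution of $K\langle y\rangle^\dagger$, and all these modules are flat over $R$. So the derived fiber is computed by setting $x_j=\omega(a_j)$. By Lemma \ref{series}, its term of degree $k$ is a sum of $\binom nk$ copies of the space of overconvergent series $\sum_{u\in\Sigma^\natural}c_ut^u$. Write
\[\Theta\big|_{x_j=\omega(a_j),\ y_j=t^{w_j}}=\sum_{v\in\N A}\theta_vt^v .\]
In degree $k$, the map $G$ acts on each copy by $q^k$ times the operator with matrix $(\theta_{qu-u'})_{u,u'\in\Sigma^\natural}$. The $\theta_v$ decay exponentially. As usual in Dwork's theory, the operator is therefore nuclear, its trace is the sum of the diagonal entries, and the alternating trace may be computed on the complex or on its homology \cite{Monsky}. The homology is finite-dimensional by Proposition \ref{ovhol}. So the left side of the formula equals
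\[(q-1)^n\sum_{u\in\Sigma^\natural}\theta_{(q-1)u}.\]

Let $v\in\N A$ and $u=v/(q-1)$, and let $\tau_0$ be the smallest face containing $v$. Then $v\in\N\tau_0$, so $u\in\Z_p\tau_0$. Euler's relation for the face lattice gives
\[\sum_{\tau\supseteq\tau_0}c(\tau,u)=\sum_{\sigma\supseteq\tau_0,\ u\in\Sigma_\sigma}\ \sum_{\tau_0\subseteq\tau\subseteq\sigma}(-1)^{\dim\sigma-\dim\tau}=\begin{cases}1&\text{if }u\in\Sigma_{\tau_0},\\0&\text{otherwise.}\end{cases}\]
By Lemma \ref{natural}, this is the value at $u$ of the characteristic function of $\Sigma^\natural$. Hence
\[\sum_{u\in\Sigma^\natural}\theta_{(q-1)u}=\sum_{\tau,\lambda}c(\tau,\lambda)\sum_{v\in\N\tau\cap(q-1)(\lambda+\Z\tau)}\theta_v .\]
The series $\sum_{v\in\N\tau}\theta_vt^v$ is the product of the factors of $\Theta$ with $w_j\in\tau$. Its value at the Teichm\"uller lift of $t\in\Hom(\Z\tau,\F_q^*)$ is $\psi(\sum_{w_j\in\tau}a_jt^{w_j})$. By orthogonality of characters, the inner sum above is $(q-1)^{-\dim\tau}S_{\tau,\lambda}(a)$. This proves the formula.
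\end{proof}

\begin{examp}\label{jump}
Let
\[A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad\gamma=(-1,-2).\]
This is the example of Sturmfels and Takayama \cite{ST}, with $2!\vol(\Delta)=4$ and rank $5$. Here $\cE_\tau(\gamma)$ is empty for $\tau=\{0\}$ and is $\{0\}$ for the other faces. So every $q$ is admissible, $\Sigma^\natural=(\delta\cap\Z^2)\setminus\{0\}$, and the trace on the complex is $S_{\delta,0}(a)-(q-1)^2$.

For $a\in U_0(\F_q)$ we can isolate $\cM^\dagger_\gamma$ by the sequence $0\to K[\Sigma^\natural]\to K[\delta\cap\Z^2]\to K\to0$. The fiber of $\cK^\dagger(K)$ has homology of dimensions $1,2,1$, on which $G$ acts by $1,q,q^2$. By Theorem \ref{flwz} and the long exact sequence, the fiber of $\cM_\gamma^\dagger$ has dimension $4-1+2=5$. The trace of $G$ on it is
\[S_{\delta,0}(a)-1+2q=q\big(1+\#\{t\in\F_q^*:a_1+a_2t+a_3t^3+a_4t^4=0\}\big).\]
\end{examp}

\begin{thebibliography}{FLWZ23}

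\bibitem[Ado94]{Ado94} A. Adolphson, Hypergeometric functions and rings generated by monomials, \emph{Duke Math. J.} 73 (1994), 269--290.

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, Exponential sums and Newton polyhedra: cohomology and estimates, \emph{Ann. of Math.} 130 (1989), 367--406.

\bibitem[AS14]{AS14} A. Adolphson and S. Sperber, Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems, \emph{J. Number Theory} 142 (2014), 183--210.

\bibitem[Ber90]{Ber90} P. Berthelot, Cohomologie rigide et th\'eorie des $\cD$-modules, in \emph{$p$-adic Analysis (Trento, 1989)}, Lecture Notes in Math. 1454, Springer, 1990, 80--124.

\bibitem[Ber96]{Ber96} P. Berthelot, $\cD$-modules arithm\'etiques I, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996), 185--272.

\bibitem[Ber00]{Ber00} P. Berthelot, $\cD$-modules arithm\'etiques II. Descente par Frobenius, \emph{M\'em. Soc. Math. Fr.} 81 (2000).

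\bibitem[Bj\"o79]{Bjork} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.

\bibitem[Car06]{Caro06} D. Caro, Fonctions $L$ associ\'ees aux $\cD$-modules arithm\'etiques. Cas des courbes, \emph{Compos. Math.} 142 (2006), 169--206.

\bibitem[Car09]{Caro09} D. Caro, $\cD$-modules arithm\'etiques surholonomes, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 141--192.

\bibitem[Car11]{Caro11} D. Caro, Holonomie sans structure de Frobenius et crit\`eres d'holonomie, \emph{Ann. Inst. Fourier} 61 (2011), 1437--1454.

\bibitem[Car19]{Caro19} D. Caro, Arithmetic $\cD$-modules over algebraic varieties of characteristic $p>0$, arXiv:1909.08432.

\bibitem[CT12]{CT} D. Caro and N. Tsuzuki, Overholonomicity of overconvergent $F$-isocrystals over smooth varieties, \emph{Ann. of Math.} 176 (2012), 747--813.

\bibitem[DL93]{DL} B. Dwork and F. Loeser, Hypergeometric series, \emph{Japan. J. Math.} 19 (1993), 81--129.

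\bibitem[DMM10]{DMM} A. Dickenstein, L. F. Matusevich and E. Miller, Binomial $D$-modules, \emph{Duke Math. J.} 151 (2010), 385--429.

\bibitem[Dwo90]{Dwork} B. Dwork, \emph{Generalized Hypergeometric Functions}, Oxford University Press, 1990.

\bibitem[ES69]{ES} S. Eilenberg and M. P. Sch\"utzenberger, Rational sets in commutative monoids, \emph{J. Algebra} 13 (1969), 173--191.

\bibitem[FLWZ23]{FLWZ} L. Fu, P. Li, D. Wan and H. Zhang, $p$-adic GKZ hypergeometric complex, \emph{Math. Ann.} 387 (2023), 1629--1689.

\bibitem[GZK89]{GKZ} I. M. Gel'fand, A. V. Zelevinski\u{\i} and M. M. Kapranov, Hypergeometric functions and toral manifolds, \emph{Funct. Anal. Appl.} 23 (1989), 94--106.

\bibitem[Ked10]{Ked10} K. S. Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge University Press, 2010.

\bibitem[Ked22]{Ked22} K. S. Kedlaya, Frobenius structures on hypergeometric equations, \emph{Contemp. Math.} 779 (2022), 133--158.

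\bibitem[Kou76]{Kou} A. G. Kouchnirenko, Poly\`edres de Newton et nombres de Milnor, \emph{Invent. Math.} 32 (1976), 1--31.

\bibitem[LZ26]{LZ} C. Liu and H. Zhang, A comparison theorem for $p$-adic GKZ hypergeometric $\cD$-modules and complexes, arXiv:2610.12918.

\bibitem[Miy20]{Miy} K. Miyatani, $p$-adic generalized hypergeometric equations from the viewpoint of arithmetic $\cD$-modules, \emph{Amer. J. Math.} 142 (2020), 1017--1050.

\bibitem[MMW05]{MMW} L. F. Matusevich, E. Miller and U. Walther, Homological methods for hypergeometric families, \emph{J. Amer. Math. Soc.} 18 (2005), 919--941.

\bibitem[Mon71]{Monsky} P. Monsky, Formal cohomology III. Fixed point theorems, \emph{Ann. of Math.} 93 (1971), 315--343.

\bibitem[MS25]{MS} K. Maddox and S. Singh, The weak normalization of an affine semigroup, arXiv:2505.10707.

\bibitem[NH98]{Huyghe} C. Noot-Huyghe, $D^\dagger(\infty)$-affinit\'e des sch\'emas projectifs, \emph{Ann. Inst. Fourier} 48 (1998), 913--956.

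\bibitem[Sai01]{Saito} M. Saito, Isomorphism classes of $A$-hypergeometric systems, \emph{Compositio Math.} 128 (2001), 323--338.

\bibitem[Shi17]{Shibuta} T. Shibuta, Affine semigroup rings are of finite $F$-representation type, \emph{Comm. Algebra} 45 (2017), 5465--5470.

\bibitem[ST98]{ST} B. Sturmfels and N. Takayama, Gr\"obner bases and hypergeometric functions, in \emph{Gr\"obner Bases and Applications}, Cambridge University Press, 1998, 246--258.

\bibitem[Ste19]{Steiner} A. Steiner, $A$-hypergeometric modules and Gauss--Manin systems, \emph{J. Algebra} 524 (2019), 124--159.

\bibitem[SV97]{SV} K. E. Smith and M. Van den Bergh, Simplicity of rings of differential operators in prime characteristic, \emph{Proc. London Math. Soc.} 75 (1997), 32--62.

\bibitem[SW09]{SW} M. Schulze and U. Walther, Hypergeometric $D$-modules and twisted Gau\ss--Manin systems, \emph{J. Algebra} 322 (2009), 3392--3409.

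\bibitem[VM21]{VM} D. Vargas-Montoya, Alg\'ebricit\'e modulo $p$, s\'eries hyperg\'eom\'etriques et structures de Frobenius fortes, \emph{Bull. Soc. Math. France} 149 (2021), 439--477.

\end{thebibliography}

\end{document}
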